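# The Witten Index of Mixed Order Dirac-Type Operators on Unbounded Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly and Waurick computed the Fredholm indices of the Dirac-type operators of the biharmonic and elasticity complexes on bounded Lipschitz domains. They asked for a Witten index formula on unbounded domains, and we prove one. If the ends of the domain are cylindrical or asymptotically conical, the Witten index is an explicit multiple of the total curvature of the boundary. On exterior domains this is the formula of the bounded case, whereas conical ends produce every real value. Without any assumption at infinity we prove a relative formula for compact changes of the domain. The latter holds in every dimension, for every complex with smooth coefficients whose symbol is exact at all nonzero complex frequencies. Its constant depends only on the ranks and orders of the complex.

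## 1. Introduction

An index theorem computes a spectral quantity from geometry. On unbounded domains differential operators often fail to have closed range. The usual substitute for the Fredholm index is then the Witten index, a regularised trace of $e^{-t\mathcal D^*\mathcal D}-e^{-t\mathcal D\mathcal D^*}$; see [GS, GW].

Our leading example is the operator
$$
\mathcal D=\begin{pmatrix}\mathring{\operatorname{Div}}_{\mathbb T}&0\\ \operatorname{symCurl}_{\mathbb T}&\mathring{\operatorname{Gradgrad}}\end{pmatrix}\tag{1.1}
$$
from $L^2(\Omega;\mathbb T\times\mathbb C)$ to $L^2(\Omega;\mathbb C^3\times\mathbb S)$, for an open set $\Omega\subset\mathbb R^3$. Here $\mathbb T$ and $\mathbb S$ are the trace free and the symmetric matrices, and a ring denotes the closure from test fields. Let $n$ and $m$ count the components of $\Omega$ and $\mathbb R^3\setminus\overline\Omega$, and let $p$ be the first Betti number of $\Omega$. The main theorem of Pauly and Waurick [PW, Theorem 1.1] states that, for bounded strong Lipschitz $\Omega$, the operator $\mathcal D$ is Fredholm with
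$$\operatorname{ind}\mathcal D=4(p-m-n+1).$$
In [PW, Section 13] they ask whether some Witten index obeys a similar formula on unbounded domains. We prove the following, where $\chi$ is the Euler characteristic.

**Theorem 1.1.** *Let $\Omega\subset\mathbb R^3$ be open with strong Lipschitz boundary $\Gamma$. Suppose that its ends, if any, are cylindrical or asymptotically conical (Definition 2.4). Let $\omega\subset S^2$ be the cross-section of the cone at infinity and $|\partial\omega|$ the length of its boundary. Then the Witten index (2.2) exists for every $t>0$, and*
$$\operatorname{ind}_W\mathcal D=-2\chi(\Gamma)+\frac{|\partial\omega|}{\pi}.$$

For smooth $\Gamma$ the right-hand side is $-1/\pi$ times the total Gauss curvature. It takes every real value, so no formula in $n,m,p$ can cover all unbounded domains. For compact boundaries, however, the formula of [PW] survives unchanged. We write $\operatorname{tr}$ for the sum of the diagonal entries of an operator matrix.

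**Corollary 1.2.** *Let $\Omega\subset\mathbb R^3$ be open, bounded or not, with compact strong Lipschitz boundary. For all $t>0$ the operator $\operatorname{tr}e^{-t\mathcal D^*\mathcal D}-\operatorname{tr}e^{-t\mathcal D\mathcal D^*}$ is of trace class on $L^2(\Omega)$, with trace $4(p-m-n+1)$.*

For arbitrary ends, Theorem 2.3 shows that a compact Lipschitz change of $\Omega$ has relative Witten index $-4$ times the change of $\chi(\Omega)$. The factor $-4$ is an instance of a general formula in the ranks and orders of a complex. This also leads to an answer to [PW, Problem 2.2].

We comment on earlier work. On bounded Lipschitz domains, the cohomology of the Bernstein–Gelfand–Gelfand complexes, and hence their index, is known from [AH, CH]. Mixed boundary conditions are treated in [PS]. Relative heat trace formulas for first order Dirac operators and the de Rham complex are found in [BMS, Bu]; see also [SW]. In particular, [BMS] recovers the Euler characteristic of an obstacle from scattering for differential forms, which is the closest predecessor of Corollary 1.2. Closed ranges for the de Rham complex on unbounded domains are studied in [PW2]. We know of no earlier Witten index formula for the mixed order complexes. The obstacle to the first order methods is that commutators with cut-off functions are no longer bounded, and cut-offs need not preserve the domains of definition.

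Several of our tools are borrowed. Kernels supported in cones go back to Smith [Sm]; see also [CM, IMOT]. Section 5 uses Spencer's resolution [Sp], quasicomplexes [Ta], and a computation of Herzog–Kühl type [HK]. Section 7 uses the Kerzman–Stein formula [KS] and Gilkey's method of identifying local invariants by examples [Gi].

Section 2 states the general results and Section 3 gives an abstract trace formula. Sections 4–6 verify its hypotheses and evaluate it. Section 7 computes the contribution of the ends. Section 8 returns to the complexes of [PW]. Throughout, "Lipschitz" means strong Lipschitz, and domains need not be connected.

## 2. An Overview of the Results

Let $X\subset\mathbb R^d$ be open. For $0\le j<N$ let
$$A_j:C^\infty(X;\mathbb C^{r_j})\to C^\infty(X;\mathbb C^{r_{j+1}})$$
be differential operators of orders $k_j\ge1$ with smooth coefficients and $A_{j+1}A_j=0$. We write $A=\bigoplus A_j$, call $j$ the *degree*, and denote the principal parts by $\sigma(x,\partial)=\bigoplus\sigma_j(x,\partial)$.

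**Definition 2.1.** The complex $A$ is of *finite type* if the sequence $0\to\mathbb C^{r_0}\to\dots\to\mathbb C^{r_N}\to0$ given by $\sigma(x,\zeta)$ is exact for all $x\in X$ and $\zeta\in\mathbb C^d\setminus\{0\}$. We put $e_j=k_0+\dots+k_{j-1}$ and
$$\nu=\frac1{d!}\sum_{j=0}^N(-1)^jr_j\,e_j^{\,d}.\tag{2.1}$$

We assume from now on that $A$ is of finite type. The de Rham complex has $\nu=(-1)^d$. The other complexes of [PW] are covered by Lemma 8.1 and have the following data.

| complex | $A_0,A_1,A_2$ | $r_j$ | $e_j$ | $\nu$ |
|---|---|---|---|---|
| first biharmonic | Gradgrad, Curl, Div | 1, 6, 8, 3 | 0, 2, 3, 4 | $-4$ |
| second biharmonic | devGrad, symCurl, divDiv | 3, 8, 6, 1 | 0, 1, 2, 4 | $-4$ |
| elasticity | symGrad, CurlCurl$^\top$, Div | 3, 6, 6, 3 | 0, 1, 3, 4 | $-6$ |

For open $\Omega\subset X$ let $\mathsf A_\Omega$ be the closure of $A|_{C_c^\infty(\Omega)}$ in $L^2(\Omega)$. The operator $Q_\Omega=\mathsf A_\Omega+\mathsf A_\Omega^*$ is self-adjoint [BL]. Its part from even to odd degrees is the Dirac-type operator $\mathcal D_\Omega$, which is (1.1) for the first biharmonic complex. Bounded operators on $L^2(\Omega)$ are extended by zero to $L^2(X)$. The supertrace $\operatorname{Str}$ is the trace in even degrees minus the trace in odd degrees.

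**Theorem 2.2.** *If $\Omega\Subset X$ is Lipschitz, then $\mathcal D_\Omega$ is Fredholm and $\operatorname{ind}\mathcal D_\Omega=\nu\,\chi(\Omega)$.*

Call open sets $\Omega_0,\Omega_1\subset X$ an *admissible pair* if they coincide outside a compact set $K\subset X$ and are Lipschitz in a neighbourhood of $K$. Nothing is assumed elsewhere. A *model* of the pair consists of Lipschitz sets $\Omega_0',\Omega_1'\Subset X$ that coincide outside $K$ and satisfy $\Omega_i'=\Omega_i$ near $K$. Put
$$\chi(\Omega_1;\Omega_0)=\chi(\Omega_1')-\chi(\Omega_0').$$
Section 6 shows that models exist and that this number does not depend on the model. It equals $\chi(\Omega_1)-\chi(\Omega_0)$ if both sets have finite Betti numbers.

**Theorem 2.3.** *For every admissible pair and every Schwartz function $h$, the operator $h(Q_{\Omega_1})-h(Q_{\Omega_0})$ is of trace class, and*
$$\operatorname{Str}\big(h(Q_{\Omega_1})-h(Q_{\Omega_0})\big)=h(0)\,\nu\,\chi(\Omega_1;\Omega_0).$$

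For the absolute formula let $X=\mathbb R^3$. We call $A$ *isotropic* if it has constant coefficients and $O(3)$ acts unitarily on each $\mathbb C^{r_j}$ so that the induced action on fields commutes with each $A_j$ up to sign.

**Definition 2.4.** A Lipschitz set $\Omega\subset\mathbb R^3$ has *cylindrical or asymptotically conical ends* if, outside a bounded set, it equals a finite union $\Phi(C)\cup\bigcup_a Z_a$ of sets at positive mutual distance, where:

* $C=\{r\theta:r>1,\ \theta\in\omega\}$ for a smoothly bounded open set $\omega\subset S^2$;
* $\Phi$ is a diffeomorphism of $\mathbb R^3$ with $\partial^\alpha(\Phi(x)-x)=o(|x|^{1-|\alpha|})$ at infinity for all $\alpha$;
* $Z_a$ is congruent to $\omega_a\times(0,\infty)$, with $\omega_a\subset\mathbb R^2$ bounded and Lipschitz.

Bounded and exterior domains are the cases $\omega=\emptyset$ and $\omega=S^2$ without cylinders.

We use cut-offs that meet the boundary perpendicularly. Let $f_R$ converge in $C_c^\infty(B(0,1))$ as $R\to\infty$. Suppose that $f_R=1$ on a fixed neighbourhood of $0$, and that elsewhere $f_R$ is constant along the normals of $R^{-1}\partial\Phi(C)$ up to a fixed distance. Such functions are obtained from a radial cut-off by composing it, near this surface, with the nearest point projection. Let $\varphi_R$ be $f_R(\cdot/R)$ on $\Phi(C)$, the indicator of $\omega_a\times(0,R)$ on $Z_a$, and $1$ on the rest of $\Omega$. We define
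$$\operatorname{ind}_W\mathcal D_\Omega=\lim_{R\to\infty}\Big(\operatorname{Tr}\varphi_Re^{-t\mathcal D_\Omega^*\mathcal D_\Omega}-\operatorname{Tr}\varphi_Re^{-t\mathcal D_\Omega\mathcal D_\Omega^*}\Big).\tag{2.2}$$

**Theorem 2.5.** *Let $A$ be isotropic and let $\Omega$ be as in Definition 2.4, with boundary $\Gamma$. For every $t>0$ and every such choice of cut-offs the limit (2.2) exists, and*
$$\operatorname{ind}_W\mathcal D_\Omega=\frac{\nu}{4\pi}\big(2\pi\chi(\Gamma)-|\partial\omega|\big).$$

## 3. The Abstract Trace Formula

A Hilbert complex is a closed, densely defined operator $\mathsf A$ of degree one with $\operatorname{ran}\mathsf A\subset\ker\mathsf A$. Put $Q=\mathsf A+\mathsf A^*$ and $\rho=(1+Q^2)^{-1/2}$. Both $\mathsf A$ and $\mathsf A^*$ commute with bounded functions of $Q^2$. The orthogonal projection $G$ onto the graph of $\mathsf A$ satisfies
$$G=\begin{pmatrix}1-\mathsf A^*\mathsf A\rho^2&\mathsf A^*\rho^2\\ \mathsf A\rho^2&\mathsf A\mathsf A^*\rho^2\end{pmatrix},\qquad (Q\mp\mathrm i)^{-1}=G^{12}+G^{21}\pm\mathrm i(G^{11}-G^{22}).\tag{3.1}$$
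Let $\kappa(x)=(x-\mathrm i)^{-1}$, and let $c=1+2\mathrm i\kappa$ be the Cayley transform. A Schwartz function $g$ is a smooth function of $c\in S^1$. Hence
$$g=\sum_{k\in\mathbb Z}g_kc^k\quad\text{with rapidly decreasing }g_k.\tag{3.2}$$

We write $\mathcal S_s$, $s>0$, for the Schatten classes, and $\mathcal S_\infty$ for the bounded operators. We use Hölder's inequality for these classes, and the rule $\operatorname{Tr}ST=\operatorname{Tr}TS$ for bounded $S,T$ with both products in $\mathcal S_1$; see [Si].

**Lemma 3.1.** *Let $T\in\mathcal S_1$ have degree zero. If $T=\mathsf AY+Y\mathsf A$ on $\operatorname{dom}\mathsf A$ for a linear map $Y$ of $\operatorname{dom}\mathsf A$ into itself, then $\operatorname{Str}T=0$.*

*Proof.* The operator $T$ commutes with $\mathsf A$, and its compression to $\ker Q$ vanishes. Let $e$ be the spectral projection of $Q^2$ for $[1/s,s]$. On $\operatorname{ran}e$ the operators $a=\mathsf Ae$ and $y=\mathsf A^*Q^{-2}e$ are bounded, with $ay+ya=1$. Since $T'=eTe$ commutes with $a$, we have $T'=a(T'y)+(T'y)a$. Thus $\operatorname{Str}T'=0$. Now let $s\to\infty$. ∎

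Fix an open set $U\subset X$. A bounded operator $T$ is *localised* if $T=1_MT1_M$ for some compact $M\subset U$. Consider the following condition on a Hilbert complex in $L^2(\Omega)$, with a fixed integer $q\geq1$.

**(L)** For every compact $M\subset U$ there are $0\le\varphi\in C_c(U)$ with $\varphi=1$ on $M$, and localised $P,L\in\mathcal S_q$, such that $P$ preserves $\operatorname{dom}\mathsf A$ and $\varphi=\mathsf AP+P\mathsf A+L$ there.

**Lemma 3.2.** *Under (L), $1_M\rho^l\in\mathcal S_{2q/l}$ for all compact $M\subset U$ and all integers $l\ge0$.*

*Proof.* The case $l=0$ is trivial. Assume the claim for $l$ and all $M$, and put $T=\rho^{l+1}$. Then
$$T\varphi T=(\mathsf A^*T)^*PT+TP(\mathsf AT)+TLT.$$
Each of $T$, $\mathsf AT$, $\mathsf A^*T$ equals $\rho^l$ times a bounded operator on the right. Since $P$ and $L$ are localised, Hölder's inequality gives $T\varphi T\in\mathcal S_{q/(l+1)}$. Hence $\varphi^{1/2}T\in\mathcal S_{2q/(l+1)}$. ∎

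Now let $\mathsf A_i$, $i=0,1$, be Hilbert complexes in $L^2(\Omega_i)$, and let $\Pi_i=1_{\Omega_i}$. The next condition provides a substitute for a cut-off function.

**(J)** There is a bounded operator $J$ of degree zero on $L^2(\Omega_0\cap\Omega_1)$ such that both $J-\Pi_i$ are localised and, for all $i,i'\in\{0,1\}$, $J$ maps $\operatorname{dom}\mathsf A_i$ into $\operatorname{dom}\mathsf A_{i'}$ with
$$\mathsf A_{i'}J-J\mathsf A_i=B,\qquad \Pi_i-J^2=\mathsf A_iP_i+P_i\mathsf A_i+S_i\quad\text{on }\operatorname{dom}\mathsf A_i .$$
Here $B,S_i\in\mathcal S_1$ are localised, and $P_i$ has degree $-1$ and preserves $\operatorname{dom}\mathsf A_i$.

**Theorem 3.3.** *Assume (J), and (L) for both complexes. For every Schwartz function $h$ we have $h(Q_1)-h(Q_0)\in\mathcal S_1$ and*
$$\tau(h):=\operatorname{Str}\big(h(Q_1)-h(Q_0)\big)=h(0)\big(\operatorname{Str}S_1-\operatorname{Str}S_0\big).$$

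*Proof. Step 1: the trace class property.* The operator $\mathbf J=\begin{pmatrix}J&0\\B&J\end{pmatrix}$ maps each graph into the other. Thus $(1-G_1)\mathbf JG_0=0$ and $G_1\mathbf J^*(1-G_0)=0$, which gives
$$\mathbf JG_0-G_1\mathbf J=G_1(\mathbf J^*-\mathbf J)(1-G_0).$$
Both $\mathbf J^*-\mathbf J$ and $B$ are localised. Write $\delta(g)=Jg(Q_0)-g(Q_1)J$. By (3.1), $\delta(\kappa)$ and $\delta(c^{\pm1})$ are finite sums of terms $b_1Vb_0$, where $V$ is localised and $b_i$ is bounded and commutes with $\rho_i$. Put $l=2q$. By Lemma 3.2 these terms lie in $\mathcal S_1$ after multiplication by $\rho_1^l$ on the left or by $\rho_0^l$ on the right.

The rule $\delta(gh)=\delta(g)h(Q_0)+g(Q_1)\delta(h)$ now yields
$$\delta(\kappa^k)\in\mathcal S_1\quad(k\ge2l),\qquad\|\rho_1^l\delta(c^k)\|_1\le C|k|\quad(k\in\mathbb Z).$$
Write $h=\kappa^{2l}g$ with $g$ Schwartz. Then (3.2) shows that $\delta(h)\in\mathcal S_1$. By Lemma 3.2 the operators $(J-\Pi_0)h(Q_0)$ and $h(Q_1)(J-\Pi_1)$ also lie in $\mathcal S_1$. Hence so does $h(Q_1)-h(Q_0)$.

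The same conclusion holds for $\kappa^k$ and $\bar\kappa^k$ with $k\ge2l$. The bounded functions with this property form an algebra, which therefore contains $h_1(x)=x(1+x^2)^{-2l-1}$.

*Step 2: $\tau(h)$ depends only on $h(0)$.* For odd $h$ the operators $h(Q_i)$ are odd, so $\tau(h)=0$. An even Schwartz function with $h(0)=0$ factors as $h_1h_2$ with $h_2$ odd and Schwartz. With $T_i=h_1(Q_i)$ and $W_i=h_2(Q_i)$,
$$\tau(h)=\operatorname{Str}\big((T_1-T_0)W_1+T_0(W_1-W_0)\big)=-\operatorname{Str}\big(W_1(T_1-T_0)+(W_1-W_0)T_0\big)=-\tau(h).$$

*Step 3: the value.* Put $F_i=e^{-tQ_i^2}$. By Step 2 it suffices to compute $\lim_{t\to0}\operatorname{Str}(F_1-F_0)$. Lemma 3.1 with $Y=F_iP_i$ gives $\operatorname{Str}F_i(\Pi_i-J^2-S_i)=0$. Hence
$$\operatorname{Str}(F_1-F_0)=\operatorname{Str}F_1S_1-\operatorname{Str}F_0S_0+\operatorname{Str}J(F_1-F_0)J.\tag{3.3}$$
The first two terms tend to $\operatorname{Str}S_1-\operatorname{Str}S_0$. The last equals $\operatorname{Str}J(F_1J-JF_0)$, because the difference is the supertrace of the commutator of $J-\Pi_0$ with $JF_0$.

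Let $Y_i=\int_0^t\mathsf A_i^*e^{-sQ_i^2}\,ds$. Then $\|Y_i\|=O(\sqrt t)$ and $\mathsf A_iY_i+Y_i\mathsf A_i=\Pi_i-F_i$. For $Z=F_1JY_0-Y_1JF_0$ we obtain, on $\operatorname{dom}\mathsf A_0$,
$$\mathsf A_1Z+Z\mathsf A_0=F_1J-JF_0+F_1BY_0+Y_1BF_0 .$$
Consequently
$$\mathsf A_0(JZ)+(JZ)\mathsf A_0=J(F_1J-JF_0)+J(F_1BY_0+Y_1BF_0)+BZ.$$
The right-hand side lies in $\mathcal S_1$, so it has supertrace zero by Lemma 3.1. The terms containing $B$ have trace norm $O(\sqrt t)$. Thus the last term of (3.3) tends to zero. ∎

## 4. Complexes of Finite Type and Their Parametrices

For $w\in\mathbb Z$ let $V_j^w$ be the space of $\mathbb C^{r_j}$-valued polynomials in $y\in\mathbb R^d$ that are homogeneous of degree $w-e_j$. For each $x$, the operator $\sigma(x,\partial_y)$ makes $V^w=\bigoplus_jV_j^w$ a complex.

**Lemma 4.1.** *(i) Near each $x_0\in X$ there are an integer $k$ and matrices $h_\alpha(x,\zeta)$, $|\alpha|=k$, with $\sigma h_\alpha+h_\alpha\sigma=\zeta^\alpha$. They are smooth in $x$, and map degree $j+1$ to degree $j$ by homogeneous polynomials in $\zeta$ of degree $k-k_j$.*

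*(ii) For every compact $M\subset X$ there is $w_0>e_N$ such that $V^w$ is exact for all $x\in M$ and $w\ge w_0$.*

*Proof.* (i) Consider scalar polynomials in $\zeta$ whose coefficients are smooth germs at $x_0$. Those of the form $\sigma h+h\sigma$, with $h$ polynomial, form a homogeneous ideal $I$.

Given $\zeta_0\ne0$, choose a constant matrix $b$ of degree $-1$ such that $T=\sigma b+b\sigma$ is the identity at $(x_0,\zeta_0)$. The matrix $T$ commutes with $\sigma$, and by the Cayley–Hamilton theorem so does its adjugate. Hence $\det T\in I$, with $h=b\operatorname{adj}T$. So the elements of $I$, evaluated at $x_0$, have no common zero $\zeta_0\neq0$.

By the Nullstellensatz, for large $k$ there are homogeneous $p_\alpha\in I$ with $p_\alpha(x_0,\zeta)=\zeta^\alpha$, $|\alpha|=k$. Their coefficient matrix is invertible near $x_0$, so $\zeta^\alpha\in I$. Finally, take homogeneous components of $h_\alpha$.

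(ii) Fix $x$. By (i), the homology of the transposed complex $(\mathbb C[\zeta]^{r_j},\sigma^\top)$ is annihilated by all monomials of degree $k$. Being finitely generated, it is finite-dimensional. The complexes $V^w$ are the duals of the homogeneous parts of the transposed complex, so they are exact for large $w$.

For $w>e_N$ consider the double complex $\Lambda^a\otimes V_j^{w-a}$, $0\le a\le d$, with the exterior derivative $\mathrm d_y$ and $\sigma(x,\partial_y)$. It is exact in the first direction by the polynomial Poincaré lemma. Hence exactness of $V^{w-1},\dots,V^{w-d}$ implies that of $V^w$. Exactness of finitely many $V^w$ is an open condition on $x$, and compactness finishes the proof. ∎

**Lemma 4.2.** *Let $\Omega$ be Lipschitz in the open set $U\subset X$, and let $\varphi\in C_c^\infty(U)$. There is a pseudodifferential operator $P$, with kernel compactly supported in $U\times U$, such that:*

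* *$P$ maps degree $j+1$ to degree $j$ with order $-k_j$;*
* *$P$ preserves $C_c^\infty(\Omega)$;*
* *$L=\varphi-AP-PA$ has order $-1$.*

*In particular, $\mathsf A_\Omega$ satisfies (L) with $q=d+1$.*

*Proof.* By a partition of unity we may assume that $\varphi$ is supported in a small ball $V$ on which Lemma 4.1(i) holds, and that $(\Omega\cap V)+\mathcal C\subset\Omega$ for a small closed convex truncated cone $\mathcal C$ with nonempty interior. Choose $\theta\in C^\infty(S^{d-1})$ with integral one, supported in the directions of $\mathcal C$, and a cut-off $\eta$ equal to $1$ near $0$.

Convolution with $\eta(z)z_l|z|^{-d}\theta(z/|z|)$ is an operator $T_l$ of order $-1$, and $\sum_l\partial_lT_l-1$ is smoothing. Expand $(\sum_l\partial_lT_l)^k=\sum_{|\alpha|=k}\partial^\alpha T_\alpha$. Each $T_\alpha$ has order $-k$, and its convolution kernel is supported in $\mathcal C$ if $\operatorname{supp}\eta$ is small. Put
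$$P=\sum_{|\alpha|=k}T_\alpha\,h_\alpha(x,\partial)\,\varphi .$$
The first two properties are clear. By Lemma 4.1(i) the principal symbol of $AP+PA$ is $\varphi$, which gives the third.

Operators of order at most $-1$ with compactly supported kernels lie in $\mathcal S_{d+1}$. The identity $\varphi=AP+PA+L$ extends from test fields to $\operatorname{dom}\mathsf A_\Omega$ by closedness. ∎

## 5. Bounded Domains and Their Indices

*Proof of Theorem 2.2. Step 1: reduction to Sobolev spaces.* Apply Lemma 4.2 with $\varphi=1$ near $\overline\Omega$. By Lemma 3.2 a power of $\rho$ lies in $\mathcal S_1$. So $\mathcal D_\Omega$ is Fredholm, and its index is the Euler characteristic of the complex $\mathsf A_\Omega$. Pairing the nonzero eigenvalues gives
$$\operatorname{Str}h(Q_\Omega)=h(0)\operatorname{ind}\mathcal D_\Omega\qquad(h\text{ Schwartz}).\tag{5.1}$$

For an integer $s\ge e_N$ let $\mathcal E$ be the complex formed by $A$ on the spaces $\mathcal E_j=H_0^{s-e_j}(\Omega;\mathbb C^{r_j})$. The inclusion $\mathcal E\to\operatorname{dom}\mathsf A_\Omega$ and the map $L^s:\operatorname{dom}\mathsf A_\Omega\to\mathcal E$ commute with $A$. On both complexes, $1-L^s=AP'+P'A$ with $P'=P(1+\dots+L^{s-1})$. Hence they have the same cohomology.

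For the de Rham complex this cohomology is $H^\bullet(\overline\Omega,\partial\Omega;\mathbb C)$, by the de Rham theorem on Lipschitz domains [GMM]. Its Euler characteristic is $(-1)^d\chi(\Omega)$.

*Step 2: quasicomplexes.* A quasicomplex is a bounded operator $b$ of degree one with $b^2$ compact. It is *Fredholm* if $b+b^*$ is, and then $\operatorname{ind}b$ denotes the index of $b+b^*$ from even to odd degrees. For a complex with finite-dimensional cohomology this is the Euler characteristic.

Represent the Calkin algebra faithfully and unitally on a Hilbert space. By the Hodge decomposition, $b$ is Fredholm if and only if its image is an exact complex. Suppose that $b$ is block triangular with two diagonal blocks. By the long exact sequence, if two of these three quasicomplexes are Fredholm, so is the third. Scaling the off-diagonal block to zero then shows that the index is additive. By induction it is additive for any finite number of Fredholm diagonal blocks.

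*Step 3: comparison with de Rham complexes.* Take $w_0$ from Lemma 4.1(ii) for $\overline\Omega$, put $w_1=w_0+d$, and let $s\ge w_1+d$. Define
$$\mathcal B=\bigoplus_{a,j}\ \bigoplus_{w\le w_1}H_0^{s-w-a}(\Omega;\Lambda^a\otimes V_j^w),\qquad b=\mathrm d_x-\mathrm d_y+(-1)^a\sigma(x,\partial_y),$$
with degree $a+j$. Both exterior derivatives use the same exterior algebra. The operator $b$ is bounded. Its square consists of terms in which $\mathrm d_x$ falls on the coefficients of $\sigma$, so it is compact by Rellich's theorem.

With respect to $j-w$, the operator $b$ is triangular with diagonal $\mathrm d_x$. By Steps 1 and 2,
$$\operatorname{ind}\mathcal B=(-1)^d\chi(\Omega)\,\gamma(w_1),\qquad \gamma(w)=\sum_j(-1)^jr_j\binom{w-e_j+d}{d}.\tag{5.2}$$

The summands with $w+a>w_1$ form an invariant subspace $\mathcal B'$. With respect to $a$ it is triangular with diagonal $\pm\sigma(x,\partial_y)$. Here $w>w_0$, so the diagonal is pointwise exact and has a smooth contracting homotopy. Thus $\operatorname{ind}\mathcal B'=0$, and $\mathcal B''=\mathcal B/\mathcal B'$ has the same index as $\mathcal B$.

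Define $\iota:\mathcal E\to\mathcal B''$ in degree $j$ by the Taylor polynomial
$$\iota u=\sum_{|\alpha|\le w_1-e_j}\partial^\alpha u(x)\,\frac{y^\alpha}{\alpha!}.$$
Then $(\mathrm d_x-\mathrm d_y)\iota=0$ in $\mathcal B''$, and $\sigma\iota-\iota A$ is compact by the Leibniz rule. So the mapping cone $(u,v)\mapsto(-Au,\iota u+bv)$ is a quasicomplex of index $\operatorname{ind}\mathcal B''-\operatorname{ind}\mathcal E$.

Assign $a=0$ and $w=e_j$ to $\mathcal E_j$. The cone is triangular with respect to $j+w+a$. Its diagonal blocks are Sobolev spaces tensored with homogeneous parts of the polynomial de Rham complex, augmented by the constants. These are exact. Hence $\operatorname{ind}\mathcal E=\operatorname{ind}\mathcal B$.

*Step 4: the constant.* For large $w$, the difference $\gamma(w)-\gamma(w-1)$ is the Euler characteristic of $V^w$, which vanishes. So the polynomial $\gamma$ is constant. With $\beta(w)=\binom{w+d}{d}$ and $M_l=\sum_j(-1)^jr_je_j^l$, Taylor's formula gives
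$$\gamma=\sum_{l=0}^d\frac{(-1)^lM_l}{l!}\beta^{(l)}.$$
As $\beta^{(l)}$ has degree $d-l$, we get $M_0=\dots=M_{d-1}=0$ and $\gamma=(-1)^d\nu$. Insert this in (5.2). ∎

## 6. Compact Changes of the Domain

**Lemma 6.1.** *Every admissible pair has a model. If $\Omega_0$ and $\Omega_1$ have finite Betti numbers, it can be chosen with $\chi(\Omega_1')-\chi(\Omega_0')=\chi(\Omega_1)-\chi(\Omega_0)$.*

*Proof.* Let both sets be Lipschitz in a neighbourhood $U\Subset X$ of $K$. Choose $f\in C_c^\infty(U;[0,1])$ equal to $1$ near $K$. Choose $\psi\in C_c^\infty(U\setminus K;[0,1])$ equal to $1$ near the shell $\{1/3\le f\le2/3\}$.

We first smooth the boundary in the shell, if it meets the shell. Let $\lambda$ be the signed distance to $\partial\Omega_0$, positive in $\Omega_0$. By the cone property and a partition of unity there is $v\in C_c^\infty(U\setminus K;\mathbb R^d)$ such that $v\cdot\nabla\lambda\ge0$ almost everywhere near $\partial\Omega_0$, and $v\cdot\nabla\lambda\ge1$ near $\partial\Omega_0\cap\operatorname{supp}\psi$. Put $\tilde\lambda=\lambda+\psi(\lambda_\varepsilon-\lambda)$, with a mollification $\lambda_\varepsilon$.

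For small $\varepsilon$ we have $v\cdot\nabla\tilde\lambda\ge1/2$ near the zeros of $\tilde\lambda$ in $\operatorname{supp}\psi$. So $\tilde\Omega_0=\{\tilde\lambda>0\}$ is Lipschitz in $U$ and smooth near the shell. Define $\tilde\Omega_1$ by the same change. For small $\varepsilon$, the forward flow of $v$ maps each of $\Omega_i$, $\tilde\Omega_i$ into itself, and at time one into the other. Hence they are homotopy equivalent.

By Sard's theorem choose $1/3<a<b<2/3$ that are regular values of $f$ and of its restriction to $\partial\tilde\Omega_0$. Then the sets $\Omega_i'=\tilde\Omega_i\cap\{f>a\}$ form a model. The set $\tilde\Omega_i\cap\{f<b\}$ does not depend on $i$. Neither does its intersection with $\Omega_i'$, which is bounded and Lipschitz. The Mayer–Vietoris sequence gives the last claim. ∎

*Proof of Theorem 2.3.* Fix any model. Choose a neighbourhood $U$ of $K$ with $\Omega_i\cap U=\Omega_i'\cap U$, and an open set $U'$ with $K\subset U'\Subset U$. Take $\varphi'\in C_c^\infty(U')$ and $\psi,\varphi\in C_c^\infty(U)$ such that $\varphi'=1$ near $K$, $\psi=1$ near $\overline{U'}$, and $\varphi=1$ near $\operatorname{supp}\psi$.

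Lemma 4.2 gives operators $P_i'$ for $(\Omega_i,U',\varphi')$ and $P''$ for $(\Omega_0,U\setminus K,\varphi-\varphi')$. The operator $P''$ also preserves $C_c^\infty(\Omega_1)$. Put
$$T_i=1-A(P_i'+P'')-(P_i'+P'')A,\qquad l=d+1+\max_jk_j,\qquad J=(1-\psi)T_0^l(1-\psi).$$
Each $T_i$ commutes with $A$ and equals $1-\varphi$ up to order $-1$. By pseudolocality, $\psi T_i^l$ and $T_i^l\psi$ have order $-l$. Moreover, $(1-\psi)(T_1^l-T_0^l)$ is smoothing, because the kernel of $T_1-T_0$ is supported in $U'\times U'$. Hence $T_i^l-J$ has order $-l$ for both $i$.

It follows that
$$B=AJ-JA=[A,J-T_0^l],\qquad S_i=T_i^{2l}-J^2$$
have order at most $-d-1$. Their kernels, and that of $J-1$, are compactly supported in $U\times U$. In particular $B,S_i\in\mathcal S_1$. Also,
$$1-J^2=AP_i+P_iA+S_i,\qquad P_i=(P_i'+P'')(1+T_i+\dots+T_i^{2l-1}).$$
The operator $J$ maps both spaces $C_c^\infty(\Omega_i)$ into $C_c^\infty(\Omega_0\setminus K)$, and $J\Pi_0=J\Pi_1$, $B\Pi_0=B\Pi_1$. Restricting to $L^2(\Omega_i)$ and using closedness, we obtain (J).

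Theorem 3.3 gives the trace class property and the value $h(0)\big(\operatorname{Str}S_1\Pi_1-\operatorname{Str}S_0\Pi_0\big)$. The same operators verify (J) for the model and give the same value. By (5.1) and Theorem 2.2, this value is $h(0)\,\nu\,(\chi(\Omega_1')-\chi(\Omega_0'))$. Taking for $A$ the de Rham complex shows that the last difference does not depend on the model. ∎

## 7. The Contribution of the Ends

In this section $A$ is isotropic on $\mathbb R^3$, $t>0$ is fixed, and $F_\Omega=e^{-tQ_\Omega^2}$. For Lipschitz $\Omega$, Lemma 3.2 shows that
$$\mu_\Omega(M)=\operatorname{Str}(1_MF_\Omega)$$
defines an absolutely continuous signed measure on bounded sets. It is covariant under isometries and additive over disjoint domains. The expression in (2.2) is $\int\varphi_R\,d\mu_\Omega$.

On $\mathbb R^3$ the operator $Q$ is a Fourier multiplier with odd Hermitian symbol. So the symbol of $F_{\mathbb R^3}$ has matrix supertrace
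$$\sum_j(-1)^jr_j=0,\tag{7.1}$$
and $\mu_{\mathbb R^3}=0$.

Call a family of Lipschitz sets *uniform* if the inclusion $(\Omega\cap V)+\mathcal C\subset\Omega$ holds for every member $\Omega$ and every ball $V$ of a fixed radius, with $\mathcal C$ a suitable rotation of one fixed truncated cone.

**Lemma 7.1.** *Within a uniform family, $1_{B(x,1)}F_\Omega$ is bounded in every $\mathcal S_s$, uniformly in $x$ and $\Omega$. If two members coincide in $B(x,\ell)$, $\ell\ge1$, then*
$$|\mu_{\Omega_1}-\mu_{\Omega_0}|\big(B(x,1)\big)\le C_k\,\ell^{-k}\quad\text{for every }k.$$

*Proof.* Use a fine periodic partition of unity in Lemma 4.2. After shrinking the cone, finitely many directions suffice. All local parametrices are then translates of finitely many operators. So the bounds in the proof of Lemma 3.2 are uniform, which gives the first claim.

Let $P^0$ be the sum of all local parametrices, $L=1-AP^0-P^0A$, and $l=\max_j k_j$. Put $P=P^0(1+\dots+L^{l-1})$ and $S=L^l$, so that $1=AP+PA+S$. Define
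$$E(u,v)=(APu+Pv+Su,\ APv+ASu)\quad\text{on }L^2(\Omega)\oplus L^2(\Omega).$$
This operator is uniformly bounded, and its kernel is supported within a fixed distance of the diagonal. It maps pairs of test fields into the graph of $\mathsf A_\Omega$ and fixes that graph. Hence $GE=E$ and $EG=G$. This gives $G(1+E-E^*)=E$, that is, the Kerzman–Stein formula
$$G=E\,(1+E-E^*)^{-1}.\tag{7.2}$$

Since $E-E^*$ is skew-adjoint and uniformly bounded, the inverse in (7.2) is approximated by fixed polynomials in $E-E^*$ of degree $M$ with error exponentially small in $M$. Insert these into (3.1), and truncate (3.2) at $|k|\le M$. We obtain a polynomial of degree $O(M^2)$ in the entries of $E$ and $E^*$, independent of $\Omega$, that approximates $F_\Omega$ in norm faster than any power of $M^{-1}$.

For $\Omega_0$ and $\Omega_1$ we may choose the same cones in $B(x,\ell)$, except within a fixed distance of its boundary. If $M^2$ is a small multiple of $\ell$, the two polynomials then agree on fields supported in $B(x,1)$. Thus $T=1_{B(x,1)}(F_{\Omega_1}-F_{\Omega_0})$ has norm $O(\ell^{-k})$ for all $k$. The inequality $\|T\|_1\le\|T\|^{1/2}\|T\|_{1/2}^{1/2}$ finishes the proof. ∎

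For $h\in C_b^\infty(\mathbb R^2)$ with $|\nabla h|\le1$ let $\Omega_h=\{x_3>h(x')\}$. Let $\mu^h$ be the measure $\mu_{\Omega_h}$ in the flattened coordinates $(x',x_3-h(x'))$.

**Lemma 7.2.** *There is a $C^k$-norm $\|\cdot\|$ such that, for small $\|h\|$,*
$$\mu^h=\mu^{(0)}+\mu^{(1)}[h]+\mu^{(2)}[h,h]+O(\|h\|^3),$$
*with $\mu^{(1)}$ bounded linear and $\mu^{(2)}$ bounded bilinear. All bounds hold in total variation, uniformly on unit balls.*

*Proof.* One vertical cone serves all $\Omega_h$. So we may take for $E$ the restriction of a single convolution operator $\tilde E$ of order $0$. Let $(U_hu)(x)=u(x',x_3+h(x'))$, which is unitary. The derivative of $U_h\tilde EU_h^{-1}$ in the directions $h_1,\dots,h_j$ is
$$U_h\big[h_1\partial_3,\dots[h_j\partial_3,\tilde E]\dots\big]U_h^{-1}.$$
The iterated commutator has order $0$. For $j\le4$ and a suitable $C^k$-norm, its operator norm is therefore at most $C\prod\|h_i\|$. The inverse in (7.2) has norm at most one. By (3.1) and (3.2), the same bounds hold for the derivatives of $T(h)=1_{B(x,1)}U_hF_{\Omega_h}U_h^{-1}$.

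By Lemma 7.1 the singular values satisfy $s_M(T(h))\le C_aM^{-a}$ for all $a$. Let $\|h_1\|\le1$. Comparison with a difference quotient of step $\delta$ gives
$$s_{2M}\big(T'(h)[h_1]\big)\le C\delta+2C_a\delta^{-1}M^{-a}.$$
With $\delta=M^{-a/2}$, these singular values also decay faster than any power. The same argument applies successively to the second and third derivatives. All three are therefore bounded in $\mathcal S_1$, and Taylor's formula gives the claim. ∎

We denote the mean and the Gauss curvature by $\mathsf H$ and $\mathsf K$.

**Proposition 7.3.** *Let $(\Omega^R)$ be a uniform family and let $f_R\to f$ in $C_c^\infty(W)$, with $W\subset\mathbb R^3$ open. Suppose that in $W$ the sets $R^{-1}\Omega^R$ have smooth boundaries $\Sigma_R$ and converge smoothly to a set with smooth boundary $\Sigma$. Suppose also that $f_R$ is constant along the normals of $\Sigma_R$ up to a fixed distance. Then*
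$$\lim_{R\to\infty}\int f_R(x/R)\,d\mu_{\Omega^R}=\frac\nu{4\pi}\int_\Sigma f\,\mathsf K .$$

*Proof.* Put $\varepsilon=1/R$ and $\ell=R^{1/8}$. Compare $\Omega^R$ with $\mathbb R^3$ in Lemma 7.1. This shows that the points at distance more than $\ell/2$ from $R\Sigma_R$ contribute $O(R^{-k})$ in total variation, for every $k$.

Near $R\Sigma_R$ let $\pi_R$ be the nearest point projection. Fix a radial function $0\le\psi\in C_c^\infty(B(0,1))$ with $\psi(0)>0$. There,
$$f_R(\varepsilon x)=\int_{R\Sigma_R}w_y(x)\,dy,\qquad w_y(x)=\frac{f_R(\varepsilon\pi_Rx)\,\psi(\pi_Rx-y)}{\int_{R\Sigma_R}\psi(\pi_Rx-z)\,dz}.$$

Fix $y$ and take Cartesian coordinates centred at $y$, with the $x_3$-axis along the inner normal. Locally $R\Sigma_R$ is the graph of $g(\varepsilon x')/\varepsilon$. Let $q_2,q_3$ be the quadratic and cubic Taylor terms of $g$. Let $u_0,u_1,u_2$ be the first Taylor terms of $f_R|_{\Sigma_R}$ in the graph coordinates. Give $q_j$ the weight $j-1$ and $u_j$ the weight $j$.

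Let $\eta$ be a fixed radial cut-off equal to $1$ on $\{|x'|\le3\}$, and put $\eta_\ell=\eta(\cdot/\ell)$. By Lemma 7.1 we may replace $\Omega^R$ by $\Omega_h$ in $\int w_y\,d\mu_{\Omega^R}$, where
$$h=\eta_\ell\,g(\varepsilon\,\cdot)/\varepsilon=\varepsilon\eta_\ell q_2+\varepsilon^2\eta_\ell q_3+O(\ell^4\varepsilon^3),\qquad\|h\|=O(\ell^2\varepsilon).$$
We may also take $\{|x'|\le2,\ 0<x_3<\ell\}$, in flattened coordinates, as the region of integration. Both errors are $O(R^{-k})$.

On this region, the implicit function theorem for $\pi_R$ and Taylor's formula give
$$w_y=w^{(0)}+\varepsilon w^{(1)}+\varepsilon^2w^{(2)}+O(\ell^3\varepsilon^3).$$
Here $w^{(j)}(x)$ is a universal polynomial of weight $j$ in the coefficients of $q_2,q_3,u_0,u_1,u_2$, linear in $(u_0,u_1,u_2)$. Lemma 7.2 now yields
$$\int w_y\,d\mu_{\Omega^R}=b_0+\varepsilon b_1+\varepsilon^2b_2+O(\ell^7\varepsilon^3),$$
uniformly in $y$. The $b_j$ are polynomials of the same kind, with coefficients that depend on $\ell$ but not on the surface, on $f_R$ or on $y$.

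Averaging over the choice of tangent frame, we may assume that the $b_j$ are $O(2)$-invariant. Terms of the types $u_1$, $u_1q_2$ and $u_0q_3$ are odd under $x'\mapsto-x'$ and drop out. The remaining invariants are $f_R$, $f_R\mathsf H$, $f_R\mathsf H^2$, $f_R\mathsf K$ and $\Delta_{\Sigma_R}f_R$. The last has integral zero. Integrating in $y$, over an area $O(R^2)$, we obtain
$$\int f_R(x/R)\,d\mu_{\Omega^R}=\int_{\Sigma_R}f_R\,\big(c_0+c_1\mathsf H+c_2\mathsf H^2+c_3\mathsf K\big)+O(R^{-1/8}).$$
The numbers $c_j=c_j(R)$ do not depend on the domains or on $f_R$.

Now let $\Omega^R=RO$ for a smooth bounded set $O$, and $f_R=1$ near $\overline O$. By Theorem 2.2 and (5.1), the left-hand side is $\nu\chi(O)$. For a ball of radius $a$ this gives
$$4\pi(c_0a^2+c_1a+c_2+c_3)\to\nu .$$
Taking $a=1,2,3$ shows that $c_0,c_1\to0$ and $c_2+c_3\to\nu/4\pi$. A solid torus then gives $c_2\int\mathsf H^2\to0$. Hence $c_2\to0$ and $c_3\to\nu/4\pi$. ∎

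*Proof of Theorem 2.5.* Let $C'$ be obtained from $\{r\theta:0<r<3,\ \theta\in\omega\}$ by rounding off the outer edge from inside, without changing the part in $B(0,2)$. Close off the ends by setting
$$\tilde\Omega^R=\Phi(C\cap RC')\cup\bigcup_a\big(\omega_a\times(0,2R)\big).$$
Let $\Omega^R$ coincide with $\Omega$ in a large fixed ball and with $\tilde\Omega^R$ outside it. For large $R$, these sets and $\Omega$ form a uniform family, and $\chi(\Omega^R)=\chi(\Omega)$. Theorem 2.2 gives
$$\nu\chi(\Omega)=\int\varphi_R\,d\mu_{\Omega^R}+\int(1-\varphi_R)\,d\mu_{\Omega^R}.$$
By Lemma 7.1, with $\ell$ a small multiple of $R$, we may replace $\Omega^R$ by $\Omega$ in the first integral and by $\tilde\Omega^R$ in the second. The errors tend to zero, since only $O(R^3)$ unit balls are involved.

The cylinder $\omega_a\times(0,2R)$ has total mass $\nu\chi(\omega_a)$. By reflection, its outer half contributes $\nu\chi(\omega_a)/2$ to the second integral.

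For the conical part we apply Proposition 7.3 to $1-f_R$, cut off outside $B(0,4)$. Since $\mathsf K=0$ on the boundary of the cone, the limit is $\frac\nu{4\pi}\int\mathsf K$, taken over $\partial C'\cap\{|x|\ge1\}$. This surface is diffeomorphic to $\overline\omega$. Its boundary has length $|\partial\omega|$ and geodesic curvature $-1$. By the Gauss–Bonnet theorem, $\int\mathsf K=2\pi\chi(\omega)+|\partial\omega|$. Therefore
$$\operatorname{ind}_W\mathcal D_\Omega=\frac\nu2\Big(2\chi(\Omega)-\chi(\omega)-\sum_a\chi(\omega_a)\Big)-\frac{\nu}{4\pi}|\partial\omega|.$$
Finally, $2\chi(\Omega)=\chi(\partial\Omega^R)=\chi(\Gamma)+\chi(\omega)+\sum_a\chi(\omega_a)$, because the caps are attached along circles. ∎

## 8. The Biharmonic and Elasticity Complexes and Their Indices

**Lemma 8.1.** *Both biharmonic complexes and the elasticity complex are isotropic and of finite type.*

*Proof.* Isotropy holds for the usual action of $O(3)$ on tensors. Let $\zeta\in\mathbb C^3\setminus\{0\}$. The alternating sums of the ranks vanish, so it suffices to check exactness at three of the four places.

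For the first biharmonic complex, $u\mapsto u\zeta\zeta^\top$ is injective. A symmetric matrix whose rows are parallel to $\zeta$ is a multiple of $\zeta\zeta^\top$. The map $T\mapsto T\zeta$ sends $\mathbb T$ onto $\mathbb C^3$. The symbol sequence of the second biharmonic complex is the transpose of this one.

For elasticity, $v\mapsto\operatorname{sym}(v\zeta^\top)$ is injective, and its transpose $S\mapsto S\zeta$ is surjective. The middle symbol annihilates $S$ exactly when the bilinear form $S$ vanishes on the plane $\{\xi:\xi\cdot\zeta=0\}$. This kernel has dimension three, as required. ∎

*Proof of Theorem 1.1 and Corollary 1.2.* The theorem is Theorem 2.5 with $\nu=-4$. For the corollary, apply Theorem 2.3 with $h(x)=e^{-tx^2}$ and $\Omega_1=\Omega$. Take $\Omega_0=\emptyset$ if $\Omega$ is bounded, and $\Omega_0=\mathbb R^3$ otherwise. By (7.1), the signed sum of the diagonal entries of $F_{\Omega_0}$ vanishes. So the corresponding sum for $F_\Omega$ lies in $\mathcal S_1$ and has trace $-4(\chi(\Omega)-\chi(\Omega_0))$.

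By Alexander duality, the second Betti number of $\Omega$ is $m-1$ in the first case and $m$ in the second. In both cases $\chi(\Omega)-\chi(\Omega_0)=n-p+m-1$. ∎

The second biharmonic complex satisfies the same formulas. For the elasticity complex the Witten index is $-3\chi(\Gamma)+\frac{3}{2\pi}|\partial\omega|$, which equals $6(p-m-n+1)$ if $\Gamma$ is compact.

**Remark 8.2.** If $\Omega$ in Theorem 1.1 is unbounded, then $\mathcal D$ is not Fredholm. Indeed, let $0\ne\psi\in C_c^\infty(1,2)$ and $v_R(x)=(\psi(|x|/R),0,0)$. Then $\|\operatorname{devGrad}v_R\|=O(R^{-1})\|v_R\|$, and $v_R/\|v_R\|$ tends weakly to zero. This is a singular sequence for $\mathcal D^*$.

**Remark 8.3.** Problem 2.2 of [PW] asks whether differential operators on a bounded Lipschitz domain can violate the formula
$$\operatorname{ind}\mathcal D=\frac{\dim\ker A_2^*}{n}\,(p-m-n+1).$$
They can. Let $a=(-x_2,x_1,0)/(x_1^2+x_2^2)$, and consider the complex
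$$(\operatorname{grad}+a,\ \operatorname{curl}+a\times,\ \operatorname{div}+a\,\cdot)$$
on a solid handlebody of genus two that winds around the $x_3$-axis. Theorem 2.2 gives $\operatorname{ind}\mathcal D=1$. But $\ker A_2^*=\{u:\operatorname{grad}u=au\}$ is trivial, because $a$ has a nonzero period. For complexes of finite type the correct factor is always $-\nu$.

## 9. Conclusion

The index formula of [PW] is the compact case of a Gauss–Bonnet formula for the Witten index. Its relative form holds for compact Lipschitz changes of arbitrary open sets, with the constant (2.1). We have proved the absolute form for the ends of Definition 2.4 and for cut-offs perpendicular to the boundary. Absolute formulas for other ends, such as paraboloids or cones with edges, and mixed boundary conditions are not treated here.
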